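# The Fourier representation of kernel Stein discrepancy in three steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Wynne, Kasprzak and Duncan expresses kernel Stein discrepancy on a separable Hilbert space as an $L^2$ norm over frequencies. We give a one-page proof that treats the scalar and vectorised Stein operators together, under weaker hypotheses. It uses neither Stein kernels nor derivative-reproducing lemmas. We then examine the separation theorems deduced from the representation. The vectorised ones are proved in full by elementary arguments. The scalar one is false as stated: we give a counterexample, and prove the statement under one additional integrability condition.

## 1. Introduction

### Setting

Let $\mathcal X$ be a real separable Hilbert space. Let $C\ge0$ be a trace-class operator with orthonormal eigenbasis $(e_j)$ and eigenvalues $(\lambda_j)$. Write $x_j=\langle x,e_j\rangle$, let $\Pi_n$ be the projection onto the first $n$ coordinates, and let $N_C$ be the centred Gaussian measure with covariance $C$.

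The target is a probability measure $P\propto e^{-U}N_C$, where $U:\mathcal X\to\mathbb R$ is Fréchet differentiable. Put $b(x)=x+CDU(x)$. Throughout, $Q$ is a Borel probability measure with
$$\mathbb E_Q\|b\|<\infty. \tag{1}$$
This is weaker than Assumption 3.2 of [WKD], which reads
$$\mathbb E_Q\|x\|^2+\mathbb E_Q\|CDU\|+\mathbb E_{N_C}\|C^{1/2}DU\|^2<\infty,\qquad e^{-U/2}\in W^{1,2}_C. \tag{W}$$
Here $W^{1,2}_C$ is the Sobolev space over $N_C$ for the gradient $C^{1/2}D$.

For scalar functions $f$ and $\mathcal X$-valued functions $F$, define
$$\mathcal Af=\operatorname{Tr}(CD^2f)-\langle b,Df\rangle,\qquad \mathcal A_vF=\operatorname{Tr}(CDF)-\langle b,F\rangle,\qquad \Gamma f=CDf-fb.$$
Let $k$ be a real kernel and $K=kI_{\mathcal X}$, with reproducing kernel Hilbert spaces (RKHSs) $\mathcal H_k$ and $\mathcal H_K$. The two kernel Stein discrepancies are
$$\mathrm{KSD}=\sup_{\|f\|_{\mathcal H_k}\le1}|\mathbb E_Q\mathcal Af|,\qquad \mathrm{KSD}_v=\sup_{\|F\|_{\mathcal H_K}\le1}|\mathbb E_Q\mathcal A_vF|.$$
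We write $k\in C_b^{(r,r)}$ if $D_1^lD_2^mk$ is bounded and continuous for $0\le l,m\le r$. Complex inner products are linear in the first argument. The exponentials $\chi_s(x)=e^{i\langle s,x\rangle}$ satisfy
$$\Gamma\chi_s=(iCs-b)\chi_s,\qquad \mathcal A\chi_s=-\big(\langle Cs,s\rangle+i\langle s,b\rangle\big)\chi_s=i\langle\Gamma\chi_s,s\rangle. \tag{2}$$

### The main theorem

**Theorem 1** ([WKD, Theorem 4.1], with (1) in place of (W)). *Let $k(x,y)=\int\chi_s(x-y)\,\mu(ds)$ for a finite Borel measure $\mu$ on $\mathcal X$.*

*(a) If $k\in C_b^{(2,2)}$, then $\displaystyle \mathrm{KSD}^2=\int|\mathbb E_Q\mathcal A\chi_s|^2\,\mu(ds)$.*

*(b) If $k\in C_b^{(1,1)}$, then $\displaystyle \mathrm{KSD}_v^2=\int\|\mathbb E_Q\Gamma\chi_s\|^2\,\mu(ds)$.*

*In each case both sides are well defined and finite.*

### Previous work and what is new

The only earlier proof of Theorem 1 that I know is the one in [WKD]. It first proves three lemmas showing that kernels reproduce Fréchet derivatives in infinite dimensions, using a weak compactness argument. It then shows that the discrepancy is well defined and writes its square as the double integral of a Stein kernel involving fourth derivatives of $k$. Finally it expands the Fourier integral and matches the terms. The vectorised case is left to a similar calculation.

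The proof in Section 2 does without these intermediate results. We write each test function as a superposition of exponentials and apply the Stein operator once, under the integral. The theorem is then the duality formula for an $L^2$ norm.

Describing an RKHS through a feature map is classical [SC, Theorem 4.21], and we include the short argument. The analogous Fourier formula for maximum mean discrepancy is in [S+].

### Separation

Theorem 1 is used in [WKD, Theorems 4.2 and 4.3] to argue that the discrepancies vanish only when $Q=P$. Those arguments invoke the theory of elliptic equations for measures [BR, ABR]. Sections 3–5, which are not needed for Theorem 1, settle these statements directly.

**Theorem 2.** *Under (1), $\mathrm{KSD}_v=0$ if and only if $Q=P$, in each of the following cases:*

*(a) $k$ is as in Theorem 1(b) and $\mu$ has full support;*

*(b) $k(x,y)=e^{-\|T(x-y)\|^2/2}$ or $k(x,y)=(1+\|T(x-y)\|^2)^{-1/2}$, where $T$ is a bounded injective operator on $\mathcal X$.*

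This contains the vectorised half of [WKD, Theorem 4.2]. It also contains [WKD, Theorem 4.3], which assumes (W) and that $T^*$ is surjective.

**Theorem 3.** *Consider kernels as in Theorem 1(a), with $\mu$ of full support.*

*(a) If $C$ is injective, (W) holds and $\mathbb E_Q\|C^{1/2}DU\|^2<\infty$, then $\mathrm{KSD}=0$ if and only if $Q=P$.*

*(b) On $\ell^2$ there are an injective $C$, a bounded $C^\infty$ potential $U$ with $CDU$ bounded, and a measure $Q\ne P$, such that (W) holds and $\mathrm{KSD}=0$ for every such kernel.*

Thus the scalar half of [WKD, Theorem 4.2] needs an additional hypothesis. Part (b) appears to be new. Part (a) follows ideas of [BR, ABR] and is included to give a corrected statement with a complete proof.

## 2. Proof of Theorem 1

Set $(\mathcal Y,r)=(\mathbb R,2)$ in case (a) and $(\mathcal Y,r)=(\mathcal X,1)$ in case (b). Regard $\mathcal G=L^2(\mu;\mathcal Y_{\mathbb C})$ as a real Hilbert space, with inner product $(g,g')=\operatorname{Re}\int\langle g,g'\rangle\,d\mu$. For $g\in\mathcal G$ put
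$$f_g(x)=\operatorname{Re}\int\chi_s(x)\,\overline{g(s)}\,\mu(ds)\in\mathcal Y.$$

**Step 1. The unit ball of the RKHS is $\{f_g:\|g\|_{\mathcal G}\le1\}$.**

For $y\in\mathcal X$ and $u\in\mathcal Y$, let $g_{y,u}(s)=\chi_s(y)u$. Then
$$f_{g_{y,u}}=k(\cdot,y)u,\qquad \langle f_g(y),u\rangle=(g_{y,u},g).$$
So the null space of $g\mapsto f_g$ is the orthogonal complement of the closed span $\mathcal G_0$ of the $g_{y,u}$. Transport the norm of $\mathcal G_0$ to $\{f_g\}$. The two identities say that the resulting Hilbert space has reproducing kernel $kI_{\mathcal Y}$, which proves the claim.

**Step 2. We may differentiate $f_g$ under the integral $r$ times.**

Let $M^2$ bound $\|D_1^mD_2^mk\|$ for $0\le m\le r$. Take $m$ finite differences of $k$ in each argument at $(0,0)$, with increment $th$. The mean value theorem gives
$$\int|e^{it\langle s,h\rangle}-1|^{2m}\mu(ds)\le M^2\|th\|^{2m}.$$
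Divide by $t^{2m}$ and let $t\to0$. By Fatou's lemma, $\int\langle s,h\rangle^{2m}\mu(ds)\le M^2\|h\|^{2m}$. Hölder's inequality then gives
$$\big\|\langle s,h_1\rangle\cdots\langle s,h_m\rangle\big\|_{L^2(\mu)}\le M\|h_1\|\cdots\|h_m\|\qquad(0\le m\le r). \tag{3}$$
By dominated convergence, the directional derivatives of $f_g$ are therefore
$$D^mf_g(x)[h_1,\dots,h_m]=\operatorname{Re}\int i^m\langle s,h_1\rangle\cdots\langle s,h_m\rangle\,\chi_s(x)\overline{g(s)}\,\mu(ds). \tag{4}$$
By (3), these multilinear maps have norm at most $M\|g\|_{\mathcal G}$, and
$$\|D^mf_g(x)-D^mf_g(y)\|\le M\big\|(\chi_\cdot(x)-\chi_\cdot(y))g\big\|_{\mathcal G}\to0\quad\text{as }y\to x.$$
Being continuous in norm, they are Fréchet derivatives.

**Step 3. Duality.**

Let $\Psi_x(s)$ denote $\mathcal A\chi_s(x)$ in case (a) and $\Gamma\chi_s(x)$ in case (b). By (3), the series $\langle Cs,s\rangle=\sum\lambda_js_j^2$ in case (a), and $Cs=\sum\lambda_js_je_j$ in case (b), converges absolutely in $\mathcal G$. Hence (2)–(4) give
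$$\|\Psi_x\|_{\mathcal G}\le M\big(\operatorname{Tr}C+\|b(x)\|\big)$$
and
$$\mathcal Af_g(x)=(\Psi_x,g)\ \text{ in case (a)},\qquad \mathcal A_vf_g(x)=(\Psi_x,g)\ \text{ in case (b)}.$$
By (1) and Minkowski's inequality, $\Psi_Q(s)=\int\Psi_x(s)\,Q(dx)$ belongs to $\mathcal G$. By Step 1 and Fubini's theorem, the discrepancy equals
$$\sup_{\|g\|_{\mathcal G}\le1}|(\Psi_Q,g)|=\|\Psi_Q\|_{\mathcal G}.\qquad\blacksquare$$

The form of $b$ played no role, so Theorem 1 holds for every Borel vector field $b$ satisfying (1).

## 3. Vectorised separation

We use the standard device of reading integration by parts on conditional measures along lines; see [B]. We also use the fact that an everywhere differentiable function on a compact interval is absolutely continuous if its derivative is integrable [R, Theorem 7.21].

**Lemma 4.** *Under (1), the following are equivalent:*

1. *$Q=P$;*
2. *$\mathbb E_Q\Gamma f=0$ for all $f\in C_b^1(\mathcal X)$;*
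3. *$\mathbb E_Q\Gamma\chi_s=0$ for all $s\in\mathcal X$.*

*Proof.* If $\lambda_j=0$, then $\langle\Gamma f,e_j\rangle=-x_jf$, and each condition forces $x_j=0$ $Q$-almost surely. Discarding such coordinates, we may assume that all $\lambda_j>0$.

Fix $j$, write $x=y+te_j$ with $y\perp e_j$, and set $V_y(t)=t^2/(2\lambda_j)+U(y+te_j)$. Then
$$\langle\Gamma f,e_j\rangle=\lambda_j(\partial_tf-V_y'f)=\lambda_je^{V_y}\partial_t(fe^{-V_y}).$$

*1 ⇒ 2.* The conditional density of $P$ given $y$ is proportional to $e^{-V_y}$. For almost every $y$, both $fe^{-V_y}$ and its derivative are integrable, by (1). So the derivative has integral zero.

*2 ⇒ 3* is immediate.

*3 ⇒ 1.* Let $Q_y$ be the conditional law of $t$ given $y$. Take $s=s'+\tau e_j$ with $s'\perp e_j$. Uniqueness of Fourier transforms in the variable $s'$ gives, for almost every $y$,
$$\int\big(i\tau-V_y'(t)\big)e^{i\tau t}\,Q_y(dt)=0,$$
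first for all rational $\tau$ and then, by continuity, for all $\tau$. Thus the distributional derivative of $Q_y$ is the finite measure $-V_y'Q_y$. It follows that $Q_y$ has a density $q$, and then that $q$ is absolutely continuous with $q'=-V_y'q$.

On the open set $\{q>0\}$ the function $V_y'$ is locally integrable, so $qe^{V_y}$ is locally constant there. Since $qe^{V_y}$ is continuous on $\mathbb R$, it is constant.

Consequently the $\sigma$-finite measure $\nu=e^UQ$ is unchanged when its $j$th coordinate is resampled from $N(0,\lambda_j)$. Resampling the first $n$ coordinates in turn gives, for Borel $f\ge0$,
$$\int f\,d\nu=\iint f(\Pi_nz+x-\Pi_nx)\,N_C(dz)\,\nu(dx).$$
The argument of $f$ tends to $z$ as $n\to\infty$. Fatou's lemma with $f=e^{-U}$ gives $1\ge\nu(\mathcal X)\int e^{-U}dN_C$, so $\nu$ is finite. Dominated convergence for bounded continuous $f$ now gives $\nu=\nu(\mathcal X)N_C$. Hence $Q=P$. ∎

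**Proof of Theorem 2(a).** The map $s\mapsto\mathbb E_Q\Gamma\chi_s$ is continuous and $\mu$ has full support. By Theorem 1, $\mathrm{KSD}_v=0$ exactly when this map vanishes identically. Apply Lemma 4. ∎

**Proof of Theorem 2(b).** Let $\zeta_1,\zeta_2,\dots$ be independent standard normal variables and put $W(h)=\sum_j\zeta_jh_j$. Take $\eta=1$ for the first kernel, and an independent standard normal $\eta$ for the second. Then
$$k(x,y)=\mathbb E\,e^{i\eta W(Tx-Ty)}.$$
Steps 1 and 2 apply with $r=1$, with $\mu$ replaced by the underlying probability measure and $\langle s,h\rangle$ by $\eta W(Th)$. In particular every $F\in\mathcal H_K$ is $C_b^1$.

The partial sums of $\mathcal A_vF=\sum_j\langle\Gamma F_j,e_j\rangle$ are bounded by a multiple of $1+\|b\|$. So Lemma 4 gives $\mathrm{KSD}_v=0$ when $Q=P$.

Conversely, suppose $\mathrm{KSD}_v=0$. Taking $F=fe_j$ shows that $\mathbb E_Q\Gamma f=0$ for all $f\in\mathcal H_k$. Let $\zeta=\sum_{j\le n}\zeta_je_j$, and let $g$ be a continuous, compactly supported, complex function of $(\eta,\zeta)$. Integrating out the other $\zeta_j$ gives
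$$f_g=\operatorname{Re}\mathbb E[\bar g\,\psi_{\eta,\zeta}],\qquad \psi_{t,u}(x)=\exp\Big(it\langle u,Tx\rangle-\tfrac12t^2\|(I-\Pi_n)Tx\|^2\Big).$$
Here $|\psi_{t,u}|\le1$ and $\|D\psi_{t,u}\|\le|t|\,\|T\|(1+\|u\|)$. Since $g$ is arbitrary, the continuous function $(t,u)\mapsto\mathbb E_Q\Gamma\psi_{t,u}$ vanishes on the support of the law of $(\eta,\zeta)$. This support contains $\{1\}\times\Pi_n\mathcal X$.

Fix $u$ with finitely many nonzero coordinates and let $n\to\infty$. Dominated convergence gives $\mathbb E_Q\Gamma\chi_{T^*u}=0$. Such vectors $T^*u$ are dense because $T$ is injective. Continuity and Lemma 4 give $Q=P$. ∎

## 4. Scalar separation: proof of Theorem 3(a)

If $Q=P$, then $\mathrm{KSD}=0$ by (2), Lemma 4 and Theorem 1. Conversely, suppose $\mathrm{KSD}=0$. By Theorem 1 and continuity, $\mathbb E_Q\mathcal A\chi_s=0$ for all $s$.

In the coordinates $\xi_j=x_j/\sqrt{\lambda_j}$, with gradient $\nabla=C^{1/2}D$, we have
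$$\mathcal A=\Delta-(\xi+\nabla U)\cdot\nabla. \tag{5}$$
Both $\|x\|$ and $\|\nabla U\|$ lie in $L^2(P+Q)$. For $P$, this follows from $\varphi=e^{-U/2}\in W_C^{1,2}$ and the standard Gaussian inequality $\|\xi_j\varphi\|_2^2\le2\|\varphi\|_2^2+4\|\partial_j\varphi\|_2^2$.

**Smoothing.** Let $R$ be $P$, $Q$ or $(P+Q)/2$, and let $X\sim R$. Put
$$Y=\alpha_n(\xi_1,\dots,\xi_n)(X)+\beta_nZ,$$
where $Z$ is independent of $X$ with standard Gaussian law $\gamma_n$, $0<\beta_n<1$, $\beta_n\to0$ and $\alpha_n=(1-\beta_n^2)^{1/2}$. If $n>\dim\mathcal X$, use all the coordinates. Let $\varrho$ be the smooth positive density of $Y$ relative to $\gamma_n$, and put
$$m_R(y)=\alpha_n\varrho(y)\,\mathbb E[\Pi_n\nabla U(X)\mid Y=y].$$

The Mehler operator $S_nf(X)=\mathbb E[f(Y)\mid X]$ commutes with $\Delta-\xi\cdot\nabla$ and satisfies $\nabla S_n=\alpha_nS_n\nabla$. For $f\in C_c^\infty$, the function $S_nf$ is Schwartz in $n$ coordinates, so $\mathbb E_R\mathcal AS_nf=0$ by Fourier inversion. After an integration by parts, this reads
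$$\int(\nabla\varrho+m_R)\cdot\nabla f\,d\gamma_n=0. \tag{6}$$
Both $(m_R/\varrho)(Y)$ and $\nabla\log\varrho(Y)=\mathbb E[Y-Z/\beta_n\mid Y]$ are square integrable. By truncating $f$ and then cutting off in space, (6) extends to all smooth $f$ with $\nabla f\in L^2(\varrho\gamma_n)$.

**Absolute continuity.** Take $R=Q$ and $f=\log\varrho$. Gross's logarithmic Sobolev inequality [G], followed by (6) and Cauchy–Schwarz, gives
$$2\int\varrho\log\varrho\,d\gamma_n\le\int\frac{|\nabla\varrho|^2}{\varrho}\,d\gamma_n\le\mathbb E_Q\|\nabla U\|^2.$$
Complete $Y$ with independent standard Gaussian coordinates. The corresponding laws on $\mathcal X$ converge weakly to $Q$ and have bounded entropy relative to $N_C$. By lower semicontinuity of entropy, $Q\ll N_C$, and hence $Q\ll P$.

**The density is constant.** Now take $R=(P+Q)/2$ and $u=dP/dR\le2$. Let $p$ and $\varrho$ be the smoothed densities of $P$ and $R$, and put $u_n=p/\varrho$. Then $u_n(Y)=\mathbb E[u(X)\mid Y]\to u(X)$ in $L^2$, as one sees by approximating $u$ by bounded continuous cylinder functions.

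Since $\nabla u_n=u_n(\nabla\log p-\nabla\log\varrho)$, we may apply (6) to $P$ with $f=u_n$, and to $R$ with $f=u_n^2/2$. Subtracting gives
$$\mathbb E|\nabla u_n(Y)|^2=\alpha_n\mathbb E\big[(u_n(Y)-u(X))\,\Pi_n\nabla U(X)\cdot\nabla u_n(Y)\big].$$
By Cauchy–Schwarz and dominated convergence, $\nabla u_n(Y)\to0$ in $L^2$. Thus the $C_b^1$ functions $S_nu_n$ tend to $u$ in $L^2(P)$, and their gradients tend to zero in $L^2(P)$.

Lemma 4 gives $\mathbb E_P\Gamma(\chi_sS_nu_n)=0$. In the limit, $\mathbb E_P[u\,\Gamma\chi_s]=0$ for all $s$. Applying Lemma 4 to the normalisation of $uP$ shows that $u$ is constant $P$-almost everywhere. Since $R\ll P$, we get $R=P$, and so $Q=P$. ∎

## 5. The counterexample: proof of Theorem 3(b)

We start from a finite-dimensional diffusion held out of equilibrium by a non-gradient force. We imitate this force by a small travelling-wave potential, whose clock is a new coordinate. That coordinate needs a non-gradient force of its own. Repeating the construction pushes the non-gradient force off to infinity.

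The drift produced by a travelling wave is known as stochastic Stokes' drift [JL]. We compute it with perturbed test functions, as in [E].

We use one standard finite-dimensional fact [BKRS, Chapters 2, 4 and 5]. Let $V:\mathbb R^d\to\mathbb R^d$ be smooth, bounded and Lipschitz, and let $L=\Delta+(V-\xi)\cdot\nabla$. Then exactly one probability measure $\pi$ satisfies $\int Lf\,d\pi=0$ for all $f\in C_c^\infty$, namely the stationary law of the diffusion generated by $L$. By variation of constants, the stationary diffusion satisfies
$$\xi(t)=Z(t)+\int_{-\infty}^te^{\tau-t}V(\xi(\tau))\,d\tau, \tag{7}$$
where $Z$ is a stationary Ornstein–Uhlenbeck process with standard Gaussian marginals. By Itô's formula, $\int Lf\,d\pi=0$ also holds for smooth $f$ with bounded first and second derivatives.

### The finite systems

Use coordinates $\xi_0,\xi_1,\dots$, and let $\gamma$ be the standard Gaussian product measure. Fix a smooth nondecreasing function $\phi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $n\ge1$ and parameters $\kappa_n,N_n\ge1$, with $\kappa_1=1$, set
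$$a_n=\kappa_n\,\phi\big((-1)^n\xi_0-n\big),\qquad U_n=\frac{a_n}{N_n}\,\phi(\xi_{n+1}-N_n^4)\,\sin\big(N_n^2\xi_n+N_n^4\log\xi_{n+1}\big).$$
Here $U_n=0$ when $\xi_{n+1}\le N_n^4$. Each $U_n$ is smooth with bounded derivatives, and $a_n$ and $a_{n+1}$ have disjoint supports.

Let $Q_n$ be the stationary law, in the coordinates $(\xi_0,\dots,\xi_n)$, of
$$L_n=\Delta-\Big(\xi+\sum_{m<n}\nabla U_m\Big)\cdot\nabla+\tfrac14a_n^2\,\partial_n.$$

**Lemma 5.** *Fix the parameters occurring in $L_n$, and let $\varepsilon>0$. One can choose $N_n$ and $\kappa_{n+1}$ so that*
$$\|U_n\|_\infty+\|\partial_0U_n\|_\infty+\|\nabla U_n\|_{L^2(\gamma)}+\big|\mathbb E_{Q_{n+1}}\tanh\xi_1-\mathbb E_{Q_n}\tanh\xi_1\big|\le\varepsilon.$$

*Proof.* Write $N=N_n$, $a=a_n$, $y=(\xi_0,\dots,\xi_n)$, $z=\xi_{n+1}$ and $\theta=N^2\xi_n+N^4\log z$. Implied constants below do not depend on $N$ or $\kappa_{n+1}$.

The first two terms are $O(1/N)$. The third tends to zero as $N\to\infty$, because $|\nabla U_n|=O(N)\mathbf 1_{\{z\ge N^4\}}$. It remains to choose $\kappa_{n+1}$, depending on $N$, so that the $y$-marginal of $Q_{n+1}$ converges weakly to $Q_n$.

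*Choice of $\kappa_{n+1}$.* Fix $N$, and let $c_N$ bound $|\sum_{m\le n}\nabla U_m|$. By (7) and the monotonicity of $\phi$,
$$z(0)\ge Z_{n+1}(0)-c_N+\frac{\kappa_{n+1}^2}4\int_{-\infty}^0e^t\,\phi\big((-1)^{n+1}Z_0(t)-c_N-n-1\big)^2dt.$$
The integral is almost surely positive, because $Z_0$ is continuous and unbounded above and below on $(-\infty,0]$. The law of $Z$ does not depend on $\kappa_{n+1}$. So we can choose $\kappa_{n+1}$ with
$$Q_{n+1}(z\le N^4+1)\le N^{-2}. \tag{8}$$

*Perturbed test functions.* The functions
$$w_1=-\tfrac12(\cos\theta+\sin\theta),\qquad w_2=\tfrac1{40}(3\cos2\theta-\sin2\theta)$$
satisfy
$$w_1''-w_1'=\cos\theta,\qquad w_2''-w_2'=w_1'\cos\theta+\tfrac14. \tag{9}$$
Let $f(y)$ be smooth, with all derivatives of positive order bounded. Put $\omega=1+|y|$ and
$$f_N=f+\phi(z-N^4)\,\partial_nf\,\big(N^{-3}a\,w_1(\theta)+N^{-4}a^2w_2(\theta)\big).$$
The term $\frac14a_{n+1}^2\partial_z$ of $L_{n+1}$ annihilates $f_N$, because $a$ and $a_{n+1}$ have disjoint supports.

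First suppose $z>N^4+1$. On the support of $a$,
$$|\nabla\theta|^2=N^4+O(1),\qquad L_{n+1}\theta=-N^4-N^3a\cos\theta+O(N^2\omega).$$
For $h\in\{a\partial_nf,\ a^2\partial_nf\}$ and $w\in\{w_1,w_2\}$, the product and chain rules therefore give
$$L_{n+1}\big(h\,w(\theta)\big)=N^4h(w''-w')-N^3ah\,w'\cos\theta+O(N^2\omega).$$
We also have
$$L_{n+1}f=L_nf-\big(Na\cos\theta+\tfrac14a^2\big)\partial_nf+O(1/N).$$
By (9), the terms of orders $N$ and $1$ in $L_{n+1}f_N-L_nf$ cancel, leaving $O(\omega/N)$.

Now suppose $z\le N^4+1$. Here $L_{n+1}f-L_nf=O(N)$. The correction $f_N-f$ vanishes unless $z\ge N^4$. Its Laplacian is $O(N)$, its $y$-gradient is $O(1/N)$, and its $z$-derivative is $O(N^{-3})$. Combining the two regions,
$$L_{n+1}f_N-L_nf=O(\omega/N)+O(N)\mathbf 1_{\{z\le N^4+1\}}.$$
Integrating against $Q_{n+1}$ and using (8), we obtain
$$\mathbb E_{Q_{n+1}}L_nf=O\big(N^{-1}\mathbb E_{Q_{n+1}}\omega\big). \tag{10}$$

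*Convergence.* The moment $\mathbb E_{Q_{n+1}}\omega$ is finite by (7). For $f=(1+|y|^2)^{1/2}$ we have $L_nf\le c-\omega$ with a constant $c$. So (10) bounds this moment uniformly for large $N$, and the $y$-marginals are tight. By (10), every weak limit annihilates $L_nf$ for all $f\in C_c^\infty$. It therefore equals $Q_n$. ∎

### The limit

By (7), under $Q_1$ the coordinate $\xi_1$ is a standard normal variable plus an almost surely positive one. Hence $\sigma=\mathbb E_{Q_1}\tanh\xi_1>0$. Choose $\delta>0$ with $e^{2\delta}-1<\sigma-\delta$, and apply Lemma 5 successively with $\varepsilon=2^{-n}\delta$. Put
$$U=\sum_nU_n,\qquad M_j=\sum_n\|\partial_jU_n\|_\infty.$$
Then $|U|\le\delta$ and $M_0\le\delta$. For $j\ge1$, at most two terms contribute to $M_j$, so it is also finite.

By (7), $\mathbb E_{Q_n}\xi_j^2\le(1+M_j)^2$ for $n>j$. Extend each $Q_n$ by zero coordinates. A subsequence converges weakly on $\mathbb R^{\mathbb N_0}$ to a probability measure $Q$ with the same moment bounds.

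For each $j$, the series $\sum_n\partial_jU_n$ of bounded continuous functions converges uniformly, and $\xi_j$ is uniformly integrable. We may therefore pass to the limit in the stationary equations:
$$\mathbb E_Q\big[\Delta f-(\xi+\nabla U)\cdot\nabla f\big]=0 \tag{11}$$
for every $f\in C_b^\infty$ depending on finitely many coordinates.

Finally, set $\lambda_j=2^{-j}(1+M_j)^{-2}$ and $x_j=\sqrt{\lambda_j}\,\xi_j$ for $j\ge0$. This carries $\gamma$ to $N_C$ on $\ell^2$, and
$$\mathbb E_Q\|x\|^2\le2,\qquad \|CDU\|^2\le\sum_j\lambda_jM_j^2\le2.$$
In particular $Q$ is carried by $\ell^2$. Since $U_n$ vanishes for $|\xi_0|\le n$, the sum defining $U$ is locally finite, so $U\in C^\infty(\ell^2)$. By Lemma 5 the sum also converges in $W_C^{1,2}$. As $U$ is bounded, $e^{-U/2}\in W_C^{1,2}$. Thus (W) holds.

By (5) and (11), $\mathbb E_Q\mathcal A\chi_s=0$ for finitely supported $s$, and hence for all $s$ by continuity. Theorem 1 gives $\mathrm{KSD}=0$. On the other hand, $dP/dN_C$ takes values in $[e^{-2\delta},e^{2\delta}]$, so
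$$\mathbb E_P\tanh\xi_1\le e^{2\delta}-1<\sigma-\delta\le\mathbb E_Q\tanh\xi_1.$$
Therefore $Q\ne P$. ∎

## References

- **[ABR]** S. Albeverio, V. I. Bogachev, M. Röckner, On uniqueness of invariant measures for finite- and infinite-dimensional diffusions, *Comm. Pure Appl. Math.* 52 (1999), 325–362.
- **[B]** V. I. Bogachev, *Differentiable Measures and the Malliavin Calculus*, AMS, 2010.
- **[BKRS]** V. I. Bogachev, N. V. Krylov, M. Röckner, S. V. Shaposhnikov, *Fokker–Planck–Kolmogorov Equations*, AMS, 2015.
- **[BR]** V. I. Bogachev, M. Röckner, Regularity of invariant measures on finite and infinite dimensional spaces and applications, *J. Funct. Anal.* 133 (1995), 168–223.
- **[E]** L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, *Proc. Roy. Soc. Edinburgh Sect. A* 111 (1989), 359–375.
- **[G]** L. Gross, Logarithmic Sobolev inequalities, *Amer. J. Math.* 97 (1975), 1061–1083.
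- **[JL]** K. M. Jansons, G. D. Lythe, Stochastic Stokes drift, *Phys. Rev. Lett.* 81 (1998), 3136–3139.
- **[R]** W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw–Hill, 1987.
- **[S+]** B. K. Sriperumbudur, A. Gretton, K. Fukumizu, B. Schölkopf, G. R. G. Lanckriet, Hilbert space embeddings and metrics on probability measures, *J. Mach. Learn. Res.* 11 (2010), 1517–1561.
- **[SC]** I. Steinwart, A. Christmann, *Support Vector Machines*, Springer, 2008.
- **[WKD]** G. Wynne, M. J. Kasprzak, A. B. Duncan, A Fourier representation of kernel Stein discrepancy with application to Goodness-of-Fit tests for measures on infinite dimensional Hilbert spaces, arXiv:2206.04552. Statements and numbering refer to the arXiv text.
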